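\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\MM}{\mathbb M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\osc}{\operatornamewithlimits{osc}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\rho}{\varrho}

\title[Moduli of continuity for degenerate phase transitions]{Moduli of continuity for degenerate\\ phase transitions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gianazza, Liao and Urbano on the $p$-degenerate two-phase Stefan problem in $N\le p$ dimensions. It uses one energy inequality and the embeddings of Sobolev, Morrey and Trudinger, and no Harnack inequality. For $p>\max\{2,N\}$ we recover their H\"older estimate, uniformly in the latent heat. For $p=N\ge3$ we obtain the modulus
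$$
\boldsymbol\omega(r)\approx\exp\big(-c|\ln r|^{\frac12}\big),
$$
which implies theirs, where the exponent is $\frac1N$.
\end{abstract}

\maketitle

\section{Introduction}

The two-phase Stefan problem describes the temperature $u$ of a substance that melts at $u=0$, absorbing a latent heat $\nu>0$. Let $E\subset\rr^N$ be open, $T>0$ and $E_T=E\times(0,T]$. The enthalpy formulation of the problem is
\begin{equation}\label{eq:stefan}
\partial_t\beta(u)-\dvg\mathbf A(x,t,u,Du)\ni0\quad\text{in }E_T,
\end{equation}
where $\beta(s)=s$ for $s>0$, $\beta(0)=[-\nu,0]$, and $\beta(s)=s-\nu$ for $s<0$. The Carath\'eodory field $\mathbf A$ is subject only to
\begin{equation}\label{eq:structure}
\mathbf A(x,t,z,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad|\mathbf A(x,t,z,\xi)|\le C_1|\xi|^{p-1},
\end{equation}
for a.e.\ $(x,t)$ and all $(z,\xi)$, with $p>2$ and $0<C_o\le C_1$.

Continuity of the temperature is due to Caffarelli and Evans \cite{CE}, DiBenedetto \cite{DB82}, Sacks \cite{Sa} and Ziemer \cite{Zi} for $p=2$, and to Urbano \cite{Ur} for $p>2$. Baroni, Kuusi and Urbano \cite{BKU} found the modulus $|\ln r|^{-\sigma}$. More is true when $p\ge N$. For $p=N=2$ this was shown by Caffarelli and Friedman \cite{CF} for one phase and by Liao \cite{Li} for two. For $p>2$, Gianazza, Liao and Urbano \cite{GLU} obtained the modulus $\exp(-c|\ln r|^{1/N})$ if $p=N$, and a H\"older modulus if $p>N$.

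Our purpose is to prove their result, \cite[Theorem~1.1]{GLU}, by elementary means. It is contained in the following statement, where the first inequality of part (I) is stronger than the one in \cite{GLU}.

\begin{theorem}\label{thm:main}
Let $u$ be a bounded local weak solution of \eqref{eq:stefan}--\eqref{eq:structure}, with $p>2$ and $p\ge N$, and put $\MM=\max\{1,\osc_{E_T}u\}$. Then $u$ has a continuous representative. Let $\mathcal K\subset E_T$ be compact, let $R$ be its distance \eqref{eq:dist} from the parabolic boundary, and for $(x_o,t_o),(x_1,t_1)\in\mathcal K$ write
\[
d=|x_o-x_1|+\MM^{\frac{p-2}p}|t_o-t_1|^{\frac1p}.
\]

\noindent\textbf{(I)} If $p=N\ge3$, there are $c,\sigma\in(0,1)$, depending only on $\{\nu,N,C_o,C_1\}$, such that $0<d\le\sigma R$ implies
\[
|u(x_o,t_o)-u(x_1,t_1)|\le\MM\exp\Big(-c\Big|\ln\frac dR\Big|^{\frac12}\Big)
\le\MM\exp\Big(-c\Big|\ln\frac d{\sigma R}\Big|^{\frac1N}\Big).
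\]

\noindent\textbf{(II)} If $p>\max\{2,N\}$, there are $\delta\in(0,1)$ and $C>1$, depending only on $\{N,p,C_o,C_1\}$ and not on $\nu$, such that $d\le R$ implies
\[
|u(x_o,t_o)-u(x_1,t_1)|\le C\,\MM\Big(\frac dR\Big)^{\delta}.
\]
\end{theorem}

In \cite{BKU,GLU} it is also assumed that $u$ is a locally uniform limit of solutions of regularized problems. We do not need this assumption.

\subsection{The method}
The core of \cite{GLU} is an expansion of positivity expressed through the $p$-capacity. Its proof uses Kuusi's weak Harnack inequality \cite{Ku} twice, together with a clustering lemma, gradient estimates from \cite{GL1} and a decay estimate for super-solutions. Three De Giorgi-type lemmas complete the argument. We replace all of this by one energy inequality, Lemma~\ref{lm:energy}, applied to three test functions.

Rescale the solution to a function $w$ with $0\le w\le2M$ in a cylinder of unit size, where $M$ is large. After a reflection, the phase transition occurs at or above the level $M$. The three test functions act as follows.
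\begin{enumerate}
\item The cones $(r-|x|-w/\kappa)_+$ drive a single De Giorgi iteration. It reduces the oscillation as soon as, at one time, either $[w<1]$ is small or $[w\ge M]$ is smaller than a negative power of the rescaled latent heat.
\item A truncation of $(1+w)^{1-p}$ gives a time $t_*$ at which $\ln(1+\min\{w,M\})$ has bounded $p$-energy. If $p>N$, Morrey's inequality then shows that one of the two sets is null. If $p=N$ and $[w<1]$ is not small, then $\min\{w,M\}$ has bounded mass at $t_*$.
\item The function $(\psi(w)-|x|)_+$, with an explicit decreasing $\psi$, gives a differential inequality that we integrate backward from $t_*$. It produces a time at which $[w\ge M]$ has measure $O(e^{-cM})$.
\end{enumerate}
The third step is the one that removes the weak Harnack inequality. The support of its test function shrinks as the level rises. As a result the cut-off error lives on the same set as the dissipation, and Sobolev's inequality absorbs it without any iteration.

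Several ingredients are borrowed. The reflection and the use of the equation below the transition level come from \cite{BKU}. The alternative on time slices comes from \cite{Li,GLU}, and Lemma~\ref{lm:DG} is a combined form of \cite[Lemmas~2.2--2.4]{GLU}, which go back to \cite{GL2,Li}. The logarithmic estimate and its exponentiation are classical for elliptic equations \cite{Mo,Lq}. The time derivative is handled by the convexity argument of Alt and Luckhaus \cite{AL}, and the intrinsic cylinders are DiBenedetto's \cite{DB93}. The principle that later smallness bounds an earlier flux, and hence a capacity, is also used by Avelin and Parviainen \cite[\S4.3]{AP} for the $p$-parabolic equation. Finally, \cite{GLU} mentions a separate treatment of the case $p>N$ by Liao. We have not seen that work and claim no priority for our argument in that case.

\subsection{Organization of the paper}
Section~\ref{S:2} contains the energy inequality and step (1). Steps (2) and (3) are carried out in Section~\ref{S:3}, and Theorem~\ref{thm:main} is deduced in Section~\ref{S:4}.

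\section{Preliminary results}\label{S:2}

Throughout, $p>2$ and $p\ge N$. The \emph{data} are $\{N,p,C_o,C_1\}$, and $\gamma$ denotes positive constants that depend only on the data.

\subsection{Notation and definitions}
We write $B_\rho(x_o)$ for open balls, and $B_\rho$ if $x_o=0$. Suprema, infima and oscillations are essential ones. The number $R$ in Theorem~\ref{thm:main} is
\begin{equation}\label{eq:dist}
R=\inf\max\Big\{\max_{1\le i\le N}|x_i-y_i|,\ \MM^{\frac{p-2}p}|t-s|^{\frac1p}\Big\},
\end{equation}
the infimum being over $(x,t)\in\mathcal K$ and $(y,s)\in(\overline E\times\{0\})\cup(\partial E\times(0,T])$.

\begin{definition}\label{def:sol}
A bounded $u\in L^p_{\loc}(0,T;W^{1,p}_{\loc}(E))$ is a local weak sub(super)-solution of \eqref{eq:stefan} if, for every ball $B\Subset E$ and every $[t_1,t_2]\subset(0,T]$, there is a measurable $v$, with $v\in\beta(u)$ a.e., such that
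\[
\partial_tv-\dvg\mathbf A(x,t,u,Du)\le(\ge)\,0
\]
in the sense of distributions in $B\times(t_1,t_2)$. It is a local weak solution if it is both.
\end{definition}

Every bounded solution in the sense of \cite[Definition~2.1]{GLU} is a solution in this sense. After rescaling, we shall meet the following class of super-solutions, with latent heat $\lambda$ and transition level $a$.

\begin{definition}\label{def:class}
Let $\lambda>0$ and $a\ge0$. A bounded, non-negative $w\in L^p_{\loc}(-4,0;W^{1,p}(B_4))$ belongs to $\cS(\lambda,a)$ if
\[
\partial_t(w+\lambda\chi)-\dvg\mathbf F\ge0
\]
in the sense of distributions in $B_4\times(-4,0)$, for some measurable $\chi$ and $\mathbf F$ such that, a.e.,
\begin{gather}
0\le\chi\le1,\qquad\chi=0\ \text{ on }[w<a],\qquad\chi=1\ \text{ on }[w>a],\label{eq:chi}\\
\mathbf F\cdot Dw\ge C_o|Dw|^p,\qquad|\mathbf F|\le C_1|Dw|^{p-1}.\label{eq:F}
\end{gather}
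\end{definition}

Almost every $t$ is a Lebesgue point of $w$ and $\chi$, viewed as maps into $L^1(B_4)$, at which $w(\cdot,t)\in W^{1,p}(B_4)$ and \eqref{eq:chi} holds a.e.\ in $B_4$. We discard a null set that contains all other $t$, and \emph{time} always means one of the remaining values. When two functions are in play, the same null set is discarded for both. For times $t'<t$ and $0\le\varphi\in W^{1,p}_o(B_4)$, we then have
\begin{equation}\label{eq:slice}
\int_{B_4}(w+\lambda\chi)\,\varphi\dd x\,\Big|_{t'}^{t}+\int_{t'}^t\!\int_{B_4}\mathbf F\cdot D\varphi\dd x\dd\tau\ge0.
\end{equation}

\subsection{Embedding inequalities}
The only results we quote are the inequalities of Sobolev, Morrey and Trudinger; see \cite[Chapter~7]{GT} and \cite{Tr}. Let $B$ be $B_1$ or $B_3$. Then
\begin{align}
\|f\|_{L^{2p}(B)}&\le\gamma\|Df\|_{L^p(B)}&&\text{for }f\in W^{1,p}_o(B),\ p\ge N,\label{eq:sob}\\
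\osc_Bf&\le\gamma\|Df\|_{L^p(B)}&&\text{for }f\in W^{1,p}(B),\ p>N.\label{eq:mor}
\end{align}
Moreover, there is $c_N>0$ such that, if $f\in W^{1,N}(B)$ has zero trace or zero mean, $N\ge2$, and $\|Df\|_{L^N(B)}\le S$, then
\begin{equation}\label{eq:tru}
\int_B\exp\Big(c_N\big(|f|/S\big)^{\frac N{N-1}}\Big)\dd x\le\gamma.
\end{equation}

\subsection{Energy estimate}
We test with $g(x,w)$, where $g\colon\overline B_4\times[0,\infty)\to[0,\infty)$ is \emph{admissible}. This means that $g(x,s)$ is Lipschitz, is non-increasing in $s$, vanishes for $|x|=4$ and for large $s$, and is $C^1$ with $\partial_sg<0$ on the set where $g>0$ and $x\ne0$.

\begin{lemma}\label{lm:energy}
Let $w\in\cS(\lambda,a)$, let $g$ be admissible, and set
\[
J(t)=\int_{B_4\times\{t\}}\Big[\int_w^\infty g(x,s)\dd s+\lambda(1-\chi)g(x,a)\Big]\dd x.
\]
Then, for all times $t_1<t_2$,
\[
J(t_2)+\frac{C_o}2\int_{t_1}^{t_2}\!\!\int_{[g>0]}|\partial_sg|\,|Dw|^p\dd x\dd t
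\le J(t_1)+\gamma\int_{t_1}^{t_2}\!\!\int_{[g>0]}\frac{|D_xg|^p}{|\partial_sg|^{p-1}}\dd x\dd t,
\]
where $g$ and its derivatives are evaluated at $(x,w(x,t))$.
\end{lemma}

\begin{proof}
Let $(w,\chi)$ and $(w',\chi')$ be the values at $(x,t)$ and at $(x,t-h)$. Since $g$ is non-increasing in $s$,
\[
\int_{w'}^wg(x,s)\dd s\ge(w-w')\,g(x,w),\qquad(\chi-\chi')\,g(x,a)\ge(\chi-\chi')\,g(x,w).
\]
For the second inequality, note that $\chi-\chi'\ge0$ if $w>a$, and $\chi-\chi'\le0$ if $w<a$. Put $\varphi(x,t)=g(x,w(x,t))$. These two inequalities and \eqref{eq:slice}, tested with $\varphi(\cdot,t)$, give
\[
\frac{J(t)-J(t-h)}h\le\int_{B_4}\Big(\frac1h\int_{t-h}^t\mathbf F(x,\tau)\dd\tau\Big)\cdot D\varphi(x,t)\dd x
\]
for a.e.\ $t$. Integrate over $(t_1,t_2)$ and let $h\downarrow0$. The averages of $\mathbf F$ converge in $L^{p/(p-1)}$. Also, $t_1$ and $t_2$ are Lebesgue points of $J$, because $J$ is a Lipschitz function of $(w,\chi)$ in $L^1(B_4)$. Hence
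\[
J(t_2)-J(t_1)\le\int_{t_1}^{t_2}\!\!\int_{B_4}\mathbf F\cdot D\varphi\dd x\dd t.
\]
Now $D\varphi=0$ a.e.\ on $[\varphi=0]$, while on $[\varphi>0]$, by \eqref{eq:F},
\[
\mathbf F\cdot D\varphi\le-C_o|\partial_sg|\,|Dw|^p+C_1|Dw|^{p-1}|D_xg|.
\]
Young's inequality finishes the proof.
\end{proof}

\subsection{A De Giorgi-type lemma}
In the next lemma the latent heat affects the hypothesis but not the conclusion.

\begin{lemma}\label{lm:DG}
Let $m=2p+7$. There are $\alpha,\eta\in(0,1)$, depending only on the data, with the following property. Let $w\in\cS(\lambda,a)$, and set $\Lambda=1$ if $a\ge1$ and $\Lambda=1+\lambda$ otherwise. If
\[
|[w(\cdot,t_0)<1]\cap B_1|\le\alpha\Lambda^{-m}
\]
at some time $t_0\in(-3,-1)$, then $w\ge\eta$ a.e.\ in $B_{1/2}\times(-\frac12,0)$.
\end{lemma}

\begin{proof}
For $\kappa\in(0,1)$ to be chosen and $n\ge0$, put
\[
g_n(x,s)=\big(\tfrac34+2^{-n-2}-|x|-s/\kappa\big)_+,\qquad f_n=g_n(x,w),\qquad A_n(t)=[f_n(\cdot,t)>0].
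\]
Then $0\le f_n\le1$, $f_n(\cdot,t)\in W^{1,p}_o(B_1)$, and $A_{n+1}(t)\subset A_n(t)\subset[w(\cdot,t)<1]\cap B_1$. Let $L=\Lambda\kappa^{1-p}$ and $\alpha=\kappa^{(p-1)m}$, so that the hypothesis gives
\begin{equation}\label{eq:start}
L|A_n(t_0)|\le L^{1-m}\qquad\text{for all }n.
\end{equation}
For times $t_0\le t_1\le\cdots<0$ to be selected, define
\[
Y_n=L|A_n(t_n)|+\int_{t_n}^0|A_n(t)|\dd t.
\]

\emph{Step 1: a recursive inequality.} Let $J_n$ be the functional associated with $g_n$. We have $\int_w^\infty g_n\dd s=\frac\kappa2f_n^2$. The term $(1-\chi)g_n(x,a)$ vanishes if $a\ge1$, and it never exceeds $f_n$, since $w\le a$ where $\chi<1$. Therefore
\[
\frac\kappa2\int_{B_1}f_n^2(x,t)\dd x\le J_n(t)\le\Lambda|A_n(t)|.
\]
As $|\partial_sg_n|=1/\kappa$ and $|D_xg_n|=1$ on $[g_n>0]$, the right-hand side in Lemma~\ref{lm:energy}, started at $t_n$, is at most $\gamma\kappa^{p-1}Y_n$. Since $|Df_n|\le1+|Dw|/\kappa$ on $A_n(t)$, we get
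\[
\sup_{t_n<t<0}\int_{B_1}f_n^2\dd x\le\gamma\kappa^{p-2}Y_n,\qquad\int_{t_n}^0\!\int_{B_1}|Df_n|^p\dd x\dd t\le\gamma Y_n.
\]
On $A_{n+1}(t)$ we have $f_n>2^{-n-3}$. Chebyshev's inequality, used twice, gives
\[
|A_{n+1}(t)|\le2^{(n+3)(p+1)}\|f_n(\cdot,t)\|_{L^2}\|f_n(\cdot,t)\|_{L^{2p}}^p,
\]
and so, by \eqref{eq:sob},
\begin{equation}\label{eq:rec}
\int_{t_n}^0|A_{n+1}(t)|\dd t\le\gamma\,2^{(p+1)n}\kappa^{\frac{p-2}2}Y_n^{\frac32}.
\end{equation}

\emph{Step 2: the induction.} Let $P=2^{m-1}=4^{p+3}$ and $\gamma_o=2+3|B_1|$. We select the times so that
\[
t_{n+1}\le t_n+2^{-n-2},\qquad Y_n\le\gamma_oP^{-n}.
\]
In particular $t_n<-\frac12$ for all $n$. The bound for $Y_0$ follows from \eqref{eq:start}. If the bound holds for $Y_n$, then \eqref{eq:rec} gives
\begin{equation}\label{eq:gain}
\int_{t_n}^0|A_{n+1}(t)|\dd t\le\gamma\kappa^{\frac{p-2}2}4^{-n}P^{-n}\le4^{-n-2}P^{-n-1},
\end{equation}
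where the last inequality fixes $\kappa$ in terms of the data.

If $2^{n+1}\le L$, take $t_{n+1}=t_n$. The same choice was then made at all earlier steps, so $t_{n+1}=t_0$, and \eqref{eq:start} gives $L|A_{n+1}(t_{n+1})|\le P^{-n-1}$.

If $2^{n+1}>L$, take a time $t_{n+1}\in(t_n,t_n+2^{-n-2})$ at which $|A_{n+1}(t)|$ does not exceed its mean over this interval. By \eqref{eq:gain},
\[
L|A_{n+1}(t_{n+1})|\le2^{n+1}\,2^{n+2}\,4^{-n-2}P^{-n-1}\le P^{-n-1}.
\]

In both cases $Y_{n+1}\le2P^{-n-1}$, which closes the induction. Since $Y_n\to0$, we have $|x|+w/\kappa\ge\frac34$ a.e.\ for $t>-\frac12$. The lemma follows with $\eta=\kappa/4$.
\end{proof}

\section{Super-solutions below the transition level}\label{S:3}

This section supplies the time $t_0$ required by Lemma~\ref{lm:DG}. We keep the constants $\alpha$ and $m$ of that lemma, and set
\[
\ell(\lambda)=1\quad\text{if }p>N,\qquad\ell(\lambda)=\ln(e+\lambda)\quad\text{if }p=N.
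\]

\begin{proposition}\label{prop:alt}
There is $M_o\ge1$, depending only on the data, such that, if $w\in\cS(\lambda,a)$ and $a\ge M\ge M_o\ell(\lambda)$, then at some time $t_0\in(-3,-1)$ either
\begin{equation}\label{eq:alt1}
|[w(\cdot,t_0)<1]\cap B_1|\le\alpha
\end{equation}
or
\begin{equation}\label{eq:alt2}
|[w(\cdot,t_0)\ge M]\cap B_1|\le\alpha(1+\lambda)^{-m}.
\end{equation}
\end{proposition}

\subsection{Two estimates}
In both lemmas below, $w\in\cS(\lambda,a)$ with $a\ge M\ge1$, and $w_M=\min\{w,M\}$. The test functions vanish for $s\ge M$, so $J$ contains no term with $\lambda$.

\begin{lemma}\label{lm:log}
There is a time $t_*\in(-2,-1)$ such that
\[
\int_{B_3}|D\ln(1+w_M(x,t_*))|^p\dd x\le\gamma.
\]
\end{lemma}

\begin{proof}
Let $\zeta\in C^1_o(B_4;[0,1])$ equal $1$ on $B_3$, with $|D\zeta|\le2$, and take
\[
g(x,s)=\zeta^p(x)\big[(1+s)^{1-p}-(1+M)^{1-p}\big]_+.
\]
On $[g>0]$ we have $|\partial_sg|=(p-1)\zeta^p(1+s)^{-p}$ and $|D_xg|\le2p\,\zeta^{p-1}(1+s)^{1-p}$, so $|D_xg|^p|\partial_sg|^{1-p}\le\gamma$. Moreover $0\le J\le|B_4|/(p-2)$. Lemma~\ref{lm:energy} thus gives
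\[
\int_{-2}^{-1}\!\int_{B_3}|D\ln(1+w_M)|^p\dd x\dd t\le\gamma,
\]
and we choose $t_*$ by averaging.
\end{proof}

\begin{lemma}\label{lm:back}
Let $p=N$, and suppose that $\int_{B_3}w_M(x,t_*)\dd x\le K$ at a time $t_*\in(-2,-1)$. Then there is a time $t_0\in(-3,t_*)$ such that
\[
|[w(\cdot,t_0)\ge M]\cap B_1|\le\gamma e^{-c_KM},
\]
where $c_K>0$ depends only on $K$ and the data.
\end{lemma}

\begin{proof}
\emph{Step 1: the test function.} Let $\varepsilon=\frac1{8N}$ and
\[
g(x,s)=(\psi(s)-|x|)_+,\qquad\psi(s)=2+(1+s)^{-\varepsilon}-\frac{3s}M.
\]
The function $\psi$ is decreasing, with $\psi(0)=3$, $\psi(M/3)>1$, $\psi(M)<0$, and
\begin{equation}\label{eq:psi}
|\psi'(s)|=\varepsilon(1+s)^{-1-\varepsilon}+\frac3M.
\end{equation}
Hence $\phi(x)=\psi^{-1}(|x|)$ is Lipschitz on $\overline B_3$, takes values in $[0,M)$, vanishes on $\partial B_3$, and exceeds $M/3$ on $B_1$. Put $V=\min\{w,\phi\}$, so that $V(\cdot,t)\in W^{1,N}_o(B_3)$, and define
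\[
I(t)=\int_{B_3\times\{t\}}\int_0^V(\psi(s)-|x|)\dd s\dd x,\qquad
\cE(t)=\int_{B_3\times\{t\}}|\psi'(V)|\,|DV|^N\dd x.
\]
The sum $I+J=\int_{B_3}\int_0^\infty g\dd s\dd x$ is constant in time, and $I(t_*)\le3K$.

The set where $g(x,w)>0$ is $B_3\cap[w<\phi]$, and there $V=w$. Almost everywhere on the rest of $B_3$ we have $|DV|=|D\phi|=1/|\psi'(V)|$, that is, $|\psi'(V)|\,|DV|^N=|\psi'(V)|^{1-N}$. We may therefore extend both integrals in Lemma~\ref{lm:energy} to all of $B_3$. For times $t<t_*$, this gives
\begin{equation}\label{eq:back}
I(t)+\frac{C_o}2\int_t^{t_*}\cE\dd\tau\le3K+\gamma\int_t^{t_*}\!\!\int_{B_3}|\psi'(V)|^{1-N}\dd x\dd\tau.
\end{equation}

\emph{Step 2: absorbing the error.} Fix a time, and write $W=1+V$ and $q=N-1-\varepsilon$. By \eqref{eq:psi},
\[
|\psi'(V)|^{1-N}\le\gamma W^{(1+\varepsilon)(N-1)}=\gamma W^{q+\frac18}.
\]
Since $|x|\le\psi(V)$, we have
\[
\int_0^V(\psi(s)-|x|)\dd s\ge\int_0^Vs|\psi'(s)|\dd s\ge\varepsilon\int_0^V\frac{s\dd s}{(1+s)^{3/2}}\ge2\varepsilon\big(W^{\frac12}-2\big),
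\]
and thus $\int_{B_3}W^{1/2}\dd x\le\gamma(1+I)$. Next, $|DW^{q/N}|^N\le W^{-1-\varepsilon}|DV|^N$. Applying \eqref{eq:sob} to $W^{q/N}-1$ gives $\|W^q\|_{L^2(B_3)}\le\gamma(1+\cE)$. By the Cauchy--Schwarz inequality,
\[
\int_{B_3}W^{q+\frac14}\dd x\le\gamma(1+\cE)(1+I)^{\frac12}.
\]
With $\vartheta=(q+\frac18)/(q+\frac14)<1$, H\"older's inequality now yields
\[
\int_{B_3}|\psi'(V)|^{1-N}\dd x\le\gamma(1+\cE)^\vartheta(1+I)^{\frac\vartheta2}.
\]
We insert this in \eqref{eq:back} and use Young's inequality. For some $b,\gamma_1\ge1$ depending only on the data, we obtain
\begin{equation}\label{eq:ode}
1+I(t)+\frac{C_o}4\int_t^{t_*}\cE\dd\tau\le\Phi(t):=1+3K+\gamma_1\int_t^{t_*}(1+I)^b\dd\tau.
\end{equation}

\emph{Step 3: integrating backward.} As $I$ is bounded, $\Phi$ is Lipschitz. By \eqref{eq:ode}, $|\Phi'|\le\gamma_1\Phi^b$ a.e., and $\Phi(t_*)=1+3K$. Hence
\[
\Phi\le2+3K\quad\text{on }[t_*-\tau_K,t_*],\qquad\text{where }\tau_K=\gamma_1^{-1}(2+3K)^{-b}<1.
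\]
By \eqref{eq:ode} again, there is a time $t_0\in(t_*-\tau_K,t_*)$ with
\[
\cE(t_0)\le\gamma_K:=\frac{4(2+3K)}{C_o\tau_K}.
\]
Since $|\psi'|\ge3/M$, this gives $\|DV(\cdot,t_0)\|_{L^N(B_3)}\le S:=(\gamma_KM)^{1/N}$. On $[w(\cdot,t_0)\ge M]\cap B_1$ we have $V\ge M/3$, and therefore
\[
(V/S)^{\frac N{N-1}}\ge(3^N\gamma_K)^{-\frac1{N-1}}M.
\]
The conclusion follows from \eqref{eq:tru}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:alt}}
Take $t_*$ from Lemma~\ref{lm:log} and put $f=\ln(1+w_M(\cdot,t_*))$. If \eqref{eq:alt1} holds at $t_*$, we are done. Otherwise $f<\ln2$ on a subset of $B_1$ of measure greater than $\alpha$.

If $p>N$, then \eqref{eq:mor} gives $f\le\gamma$ in $B_3$. For $M_o>e^\gamma$ this forces $w(\cdot,t_*)<M$ in $B_3$, and \eqref{eq:alt2} holds at $t_*$.

If $p=N$, let $\bar f$ be the mean of $f$ over $B_3$. By \eqref{eq:tru} and Young's inequality, $\int_{B_3}e^{|f-\bar f|}\dd x\le\gamma$. Hence
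\[
\frac\alpha2\int_{B_3}w_M(x,t_*)\dd x\le\int_{B_3}e^{-f}\dd x\int_{B_3}e^f\dd x
=\int_{B_3}e^{\bar f-f}\dd x\int_{B_3}e^{f-\bar f}\dd x\le\gamma.
\]
So Lemma~\ref{lm:back} applies with a constant $K$ that depends only on the data. It gives a time $t_0\in(-3,-1)$ with
\[
|[w(\cdot,t_0)\ge M]\cap B_1|\le\gamma e^{-c_KM}\le\gamma(e+\lambda)^{-c_KM_o}.
\]
This implies \eqref{eq:alt2} if $c_KM_o\ge m+|\ln(\gamma/\alpha)|$.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{S:4}

Fix $(x_o,t_o)\in\mathcal K$ and, for $\rho,k>0$, write
\[
Q_\rho(k)=B_\rho(x_o)\times(t_o-k^{2-p}\rho^p,t_o].
\]

\subsection{Reduction of the oscillation}
We claim that, whenever the closure of $Q_\rho(k)$ lies in $E_T$,
\begin{equation}\label{eq:red}
\osc_{Q_{\rho/8}(k)}u\le\max\Big\{\osc_{Q_\rho(k)}u-\eta k,\ \ 2M_o\,k\,\ell(\nu/k)\Big\}.
\end{equation}

Let $\mu^+$ and $\mu^-$ be the supremum and infimum of $u$ in $Q_\rho(k)$. Put $2M=(\mu^+-\mu^-)/k$ and $\lambda=\nu/k$. We may assume $M\ge M_o\ell(\lambda)$, since otherwise \eqref{eq:red} is trivial. With $r=\rho/4$, evaluate all functions at $(x_o+rx,\,t_o+k^{2-p}r^pt)$. Then $Q_\rho(k)$ becomes $B_4\times(-4^p,0]$, and $Q_{\rho/8}(k)$ becomes $B_{1/2}\times(-2^{-p},0]$.

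Let $v_1$ and $v_2$ be the selections in Definition~\ref{def:sol} for $u$ as a super-solution and as a sub-solution, respectively. Set
\begin{align*}
w_1&=\frac{u-\mu^-}k,&\chi_1&=1-\frac{u-v_1}\nu,&a_1&=\frac{\max\{-\mu^-,0\}}k,&\mathbf F_1&=\Big(\frac rk\Big)^{p-1}\mathbf A,\\
w_2&=\frac{\mu^+-u}k,&\chi_2&=\frac{u-v_2}\nu,&a_2&=\frac{\max\{\mu^+,0\}}k,&\mathbf F_2&=-\mathbf F_1.
\end{align*}
Conditions \eqref{eq:chi} and \eqref{eq:F} hold, and
\[
w_1+\lambda\chi_1=\frac{v_1+\nu-\mu^-}k,\qquad w_2+\lambda\chi_2=\frac{\mu^+-v_2}k.
\]
Thus $w_i\in\cS(\lambda,a_i)$ for $i=1,2$, with $w_1+w_2=2M$ and $a_1+a_2\ge2M$. Exchanging the indices if necessary, we may assume $a_1\ge M$ and apply Proposition~\ref{prop:alt} to $w_1$.

Under the \textbf{first alternative} \eqref{eq:alt1}, Lemma~\ref{lm:DG} applies to $w_1$, because $a_1\ge1$. Under the \textbf{second alternative} \eqref{eq:alt2}, it applies to $w_2$, because $[w_2<1]\subset[w_1\ge M]$. In either case one of the two functions takes its values in $[\eta,2M]$ a.e.\ in $B_{1/2}\times(-\frac12,0)$. This proves \eqref{eq:red}.

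\subsection{Decay of the oscillation}
For $j\ge0$, let $k_j=2^{-j}\MM$ and
\[
\ell_j=1\quad\text{if }p>N,\qquad\ell_j=(j+1)\ln(e+\nu)\quad\text{if }p=N.
\]
Since $\MM\ge1$, we have $\ell(\nu/k_j)\le\ell_j$. Set $\gamma_*=15M_o/\eta$ and $\rho_j=R\exp(-\gamma_*j\ell_j)$. We show by induction that
\begin{equation}\label{eq:decay}
Q_{\rho_j}(k_j)\subset E_T,\qquad\osc_{Q_{\rho_j}(k_j)}u\le2M_ok_j\ell_j.
\end{equation}
For $j=0$ this follows from the definitions of $R$ and $\MM$. Assume it for some $j$. The closure of $Q_{\rho_j/2}(k_{j+1})$ lies in $Q_{\rho_j}(k_j)$. Starting from this cylinder, apply \eqref{eq:red} $n$ times with $k=k_{j+1}$ fixed, where $n=\lceil4M_o\ell_j/\eta\rceil$. Since $n\eta k_{j+1}\ge2M_ok_j\ell_j$, we obtain
\[
\osc_{Q_{\rho}(k_{j+1})}u\le2M_ok_{j+1}\ell_{j+1}\qquad\text{for }\rho=\tfrac12\,8^{-n}\rho_j.
\]
Finally, $3n\le\gamma_*\ell_j$ gives $\rho\ge e^{-3n}\rho_j\ge\rho_{j+1}$, and \eqref{eq:decay} holds for $j+1$.

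\subsection{The moduli over compact sets}
The bound in \eqref{eq:decay} tends to zero, and it is uniform for vertices in any compact subset of $E_T$. Every point $(x,t)\in E_T$ therefore has relative neighbourhoods on which the essential oscillation of $u$ is arbitrarily small; if $t<T$, take the vertex slightly above the point. So $u$ has a continuous representative, and for it \eqref{eq:decay} holds pointwise.

Let $(x_o,t_o),(x_1,t_1)\in\mathcal K$, with $t_1\le t_o$. The cases $d=0$ and $d=R$ of part (II) are trivial, so let $0<d<R$, and choose $j\ge0$ with $\rho_{j+1}\le d<\rho_j$. Both points lie in $Q_{\rho_j}(\MM)\subset Q_{\rho_j}(k_j)$. Hence
\begin{equation}\label{eq:final}
|u(x_o,t_o)-u(x_1,t_1)|\le2M_o\MM\,2^{-j}\ell_j,\qquad\ln\frac Rd\le\gamma_*(j+1)\ell_{j+1}.
\end{equation}

If $p>N$, then $\ell_j=1$, and \eqref{eq:final} gives part (II) with $C=4M_o$ and $\delta=(\ln2)/\gamma_*$. Neither constant depends on $\nu$.

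If $p=N$, then $2M_o2^{-j}\ell_j\le\gamma\ell_0e^{-(j+2)/2}$ and $\ln(R/d)\le\gamma_*\ell_0(j+2)^2$. With $c=(16\gamma_*\ell_0)^{-1/2}$, we get
\[
|u(x_o,t_o)-u(x_1,t_1)|\le\gamma\ell_0\,\MM\exp\Big(-2c\Big|\ln\frac dR\Big|^{\frac12}\Big).
\]
Choose $\sigma\in(0,e^{-1}]$ so that $\exp(c|\ln\sigma|^{1/2})\ge\gamma\ell_0$. For $d\le\sigma R$, the first inequality of part (I) follows. The second holds because $|\ln(d/R)|\ge\max\{1,|\ln(d/(\sigma R))|\}$ and $\frac12\ge\frac1N$.\qed

\begin{thebibliography}{99}

\bibitem{AL} H.W. Alt and S. Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. 183 (1983), 311--341.

\bibitem{AP} B. Avelin and M. Parviainen, \emph{Wiener's criterion and resolutivity for the $p$-parabolic equation}, arXiv:2610.26466.

\bibitem{BKU} P. Baroni, T. Kuusi and J.M. Urbano, \emph{A quantitative modulus of continuity for the two-phase Stefan problem}, Arch. Ration. Mech. Anal. 214 (2014), 545--573.

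\bibitem{CE} L.A. Caffarelli and L.C. Evans, \emph{Continuity of the temperature in the two-phase Stefan problem}, Arch. Ration. Mech. Anal. 81 (1983), 199--220.

\bibitem{CF} L.A. Caffarelli and A. Friedman, \emph{Continuity of the temperature in the Stefan problem}, Indiana Univ. Math. J. 28 (1979), 53--70.

\bibitem{DB82} E. DiBenedetto, \emph{Continuity of weak solutions to certain singular parabolic equations}, Ann. Mat. Pura Appl. (4) 130 (1982), 131--176.

\bibitem{DB93} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, New York, 1993.

\bibitem{GL1} U. Gianazza and N. Liao, \emph{A boundary estimate for degenerate parabolic diffusion equations}, arXiv:1807.06387.

\bibitem{GL2} U. Gianazza and N. Liao, \emph{Continuity of the temperature in a multi-phase transition problem}, arXiv:2109.04435.

\bibitem{GLU} U. Gianazza, N. Liao and J.M. Urbano, \emph{Improved moduli of continuity for degenerate phase transitions}, arXiv:2408.11555.

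\bibitem{GT} D. Gilbarg and N.S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Ku} T. Kuusi, \emph{Harnack estimates for weak supersolutions to nonlinear degenerate parabolic equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 673--716.

\bibitem{Li} N. Liao, \emph{An improved modulus of continuity for the two-phase Stefan problem in dimension two}, Trans. Amer. Math. Soc. 377 (2024).

\bibitem{Lq} P. Lindqvist, \emph{On the definition and properties of $p$-superharmonic functions}, J. Reine Angew. Math. 365 (1986), 67--79.

\bibitem{Mo} J. Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. 14 (1961), 577--591.

\bibitem{Sa} P.E. Sacks, \emph{Continuity of solutions of a singular parabolic equation}, Nonlinear Anal. 7 (1983), 387--409.

\bibitem{Tr} N.S. Trudinger, \emph{On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. 17 (1967), 473--483.

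\bibitem{Ur} J.M. Urbano, \emph{Continuous solutions for a degenerate free boundary problem}, Ann. Mat. Pura Appl. (4) 178 (2000), 195--224.

\bibitem{Zi} W.P. Ziemer, \emph{Interior and boundary continuity of weak solutions of degenerate parabolic equations}, Trans. Amer. Math. Soc. 271 (1982), 733--748.

\end{thebibliography}

\end{document}
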